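\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\sym}{{\rm sym}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\HH}{\mathcal{H}_k^*(N)}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric power $L$-functions at 1]
{Values of symmetric power $L$-functions at 1 without a density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Xiao's three theorems on $L(1,\sym^m f)$, $1\le m\le 4$, in the level-weight aspect. They concern the extreme values, Montgomery-Vaughan's first conjecture and the weighted distribution functions. The zero-density theorem on which the known proof rests is replaced by one application of Cauchy's inequality to the right of $s=1$.
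\end{abstract}

\maketitle

\section{Introduction}

The distribution of a family of $L$-values at $s=1$ is usually obtained in two stages. A density theorem first shows that most members of the family have no zero near $1$. The moments of these members are then compared with those of a random Euler product. In this paper we show that for symmetric power $L$-functions the zeros can be left out of the argument.

We first fix the notation. For $k$ even and $N$ square free, let $\HH$ be the set of normalised newforms of weight $k$ and level $N$, and let $\lambda_f(n)$ be the normalised Hecke eigenvalues of $f\in\HH$. For $p\nmid N$, Deligne's theorem provides $\theta_f(p)\in[0,\pi]$ such that
$$
\lambda_f(p^\nu)=U_\nu(\theta_f(p)),\qquad U_\nu(\theta):=\frac{\sin(\nu+1)\theta}{\sin\theta},
$$
and for $p\mid N$ we have $\lambda_f(p)=\pm p^{-1/2}$. With
$D(x,\theta):=\prod_{j=0}^m(1-\e^{\ii(m-2j)\theta}x)^{-1}$, we have
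$$
L(s,\sym^mf)=\prod_{p\mid N}\big(1-\lambda_f(p)^mp^{-s}\big)^{-1}\prod_{p\nmid N}D\big(p^{-s},\theta_f(p)\big)
\qquad(\re s>1).
$$
We write $\log_j$ for the $j$-fold iterated logarithm. The symbol $\gtreqless$ means $\ge$ for the upper sign and $\le$ for the lower sign. Following Xiao \cite{Xiao}, we fix $\Xi>0$ and take the level in
$$
\mathbb N_k(\Xi):=\{N\text{ square free}:\ p\mid N\Rightarrow p\ge\Xi\log(kN)\log_2(kN)\}.
$$
\emph{Throughout, $1\le m\le4$, $N\in\mathbb N_k(\Xi)$, and $Q:=kN$ is sufficiently large. Constants may depend on $\Xi$.}

\subsection{Bounds and extreme values}

Define the positive constants $A_m^\pm$ and $B_m^\pm$ by
\begin{equation}\label{AB}
A_m^\pm:=\max_\theta\big(\pm U_m(\theta)\big),\qquad
\prod_{p\le x}\max_\theta D(p^{-1},\theta)^{\pm1}\sim(B_m^\pm\log x)^{A_m^\pm}\quad(x\to\infty).
\end{equation}
For example $A_m^+=m+1$ and $B_m^+=\e^\gamma$. Royer and Wu \cite{RW} found the order of the extreme values for $m=2$ in the level aspect. The constants \eqref{AB} were obtained by Cogdell and Michel \cite{CM} for $k=2$ and prime $N$, and by Lau and Wu \cite{LW1} for $N=1$. The general statement is \cite[Theorem 1]{Xiao}.

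\begin{theorem}\label{thm1}
{\rm (i)} If $f\in\HH$ and $L(s,\sym^mf)$ satisfies the Generalized Riemann Hypothesis (GRH), then as $Q\to\infty$,
$$
\{1+o(1)\}(2B_m^-\log_2Q)^{-A_m^-}\le L(1,\sym^mf)\le\{1+o(1)\}(2B_m^+\log_2Q)^{A_m^+}.
$$

{\rm (ii)} Unconditionally, there are $f^\pm\in\HH$ with
$$
L(1,\sym^mf^\pm)\gtreqless\{1+o(1)\}(B_m^\pm\log_2Q)^{\pm A_m^\pm}.
$$
\end{theorem}

\subsection{On Montgomery-Vaughan's first conjecture}

Let $F^\pm(t)$ be the proportion of $f\in\HH$ for which
\begin{equation}\label{event}
L(1,\sym^mf)\gtreqless(B_m^\pm t)^{\pm A_m^\pm}.
\end{equation}
The analogue of the first conjecture in \cite{MV} predicts that $-\log F^\pm(\log_2Q)\asymp\log Q/\log_2Q$. For $N=1$, Lau and Wu \cite{LW2} proved the predicted upper bound for $F^\pm$, and Liu, Royer and Wu \cite{LRW} proved a weaker form of the lower bound when $m=1$. The next result is \cite[Theorem 2]{Xiao}.

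\begin{theorem}\label{thm2}
{\rm (i)} For each $\varepsilon>0$ there is $c_1=c_1(\varepsilon,\Xi)>0$ such that
$$
F^\pm(\log_2Q+\phi)\le\exp\bigg(-c_1(|\phi|+1)\frac{\log Q}{\log_2Q}\bigg)
$$
for $Q\ge Q_0(\varepsilon,\Xi)$ and $\log\varepsilon\le\phi\le9\log_2Q$.

{\rm (ii)} There are $c_2,c_3>0$ such that, with $T_Q:=\log_2Q-\log_3Q-\log_4Q-c_2$,
$$
F^\pm(T_Q)\ge\exp\bigg(-\frac{c_3\log Q}{(\log_2Q)^2\log_3Q}\bigg).
$$
\end{theorem}

\subsection{The weighted distribution functions}

Let $\PP$ be the probability measure on $\HH$ proportional to the harmonic weight
$$
\omega_f:=\frac{2\pi^2}{(k-1)\varphi(N)L(1,\sym^2f)}>0,
$$
and let $\mathscr F^\pm(t)$ be the probability of \eqref{event}. After the work of Granville and Soundararajan \cite{GS} on $L(1,\chi_d)$, this function was evaluated in \cite{LRW} for $N=m=1$, and by Lamzouri \cite{La} for $k=2$, prime $N$ and the sign $+$. Let ${\rm d}\mu=\frac2\pi\sin^2\theta\dd\theta$ be the Sato-Tate measure on $[0,\pi]$, and put
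\begin{equation}\label{defA}
h(u):=\log\int\exp\bigg(\pm\frac{uU_m}{A_m^\pm}\bigg)\dd\mu,\qquad
\mathscr A_m^\pm:=\int_0^\infty\big(h'(u)-\one_{u\ge1}\big)\frac{{\rm d}u}{u}.
\end{equation}
The following result is \cite[Theorem 3]{Xiao}. It implies part (ii) of both preceding theorems.

\begin{theorem}\label{thm3}
If $c_2$ is large enough, then uniformly for $0<t\le T_Q$,
$$
\mathscr F^\pm(t)=\exp\bigg(-\frac{\e^{t-\mathscr A_m^\pm}}{t}\bigg\{1+O\bigg(\frac1t\bigg)\bigg\}\bigg).
$$
\end{theorem}

\begin{remark}
(i) Integration by parts gives $\mathscr A_m^\pm=1+\int_0^\infty(h(u)-u\one_{u\ge1})u^{-2}\dd u$. This is the constant of \cite{Xiao} when the sign is $+$ or $m$ is odd.

(ii) For the sign $-$ and $m=2,4$, the constant printed in \cite[Lemma 7.2]{Xiao} needs a correction. Put $\kappa=A_m^-/(m+1)$. The function used there is $h_m^-(x)=h(\kappa x)-\kappa x\one_{x\ge1}$, and \eqref{defA} becomes
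$$
\mathscr A_m^-=1-\log\kappa+\kappa^{-1}\int_0^\infty h_m^-(x)x^{-2}\dd x.
$$
The factor $\kappa^{-1}$ is omitted in \cite{Xiao}, in the evaluation of the sum called $S_2$.
\end{remark}

\subsection{A substitute for the density theorem}

The proofs in \cite{RW,CM,La} use the density theorem of Kowalski and Michel \cite{KM2}. New density theorems were established for the same purpose in \cite{LW1} and \cite[Theorem 4]{Xiao}. We neither use nor reprove these auxiliary results. Instead we prove the following approximation directly.

\begin{theorem}\label{thm4}
There is an absolute constant $C_0\ge10$ such that, with $y:=(\log Q)^{C_0}$,
\begin{equation}\label{short}
L(1,\sym^mf)=\bigg\{1+O\bigg(\frac1{(\log_2Q)^2}\bigg)\bigg\}\prod_{p\le y,\ p\nmid N}D\big(p^{-1},\theta_f(p)\big)
\end{equation}
for all $f\in\HH$ outside a set of probability $O(Q^{-1/1000})$.
\end{theorem}

We work at $s=1+(\log Q)^{-8}$, where the Euler product converges absolutely. There a high moment of the sum over all primes $p>y$ is bounded by Cauchy's inequality. We return to $s=1$ by estimating $L'$ rather than $L'/L$, so that zeros play no role.

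\begin{remark}
(i) Besides the density theorem, the proof dispenses with the two large sieve inequalities used in \cite{Xiao}, the complex moments of the full $L$-value and the second-order expansion of those moments. It needs neither the Hoffstein-Lockhart bound nor a multiplicity one theorem for symmetric powers. The automorphic input, listed in \S\ref{input}, is also required in \cite{Xiao}.

(ii) Several ideas are borrowed. Deducing almost orthogonality from Rankin-Selberg convexity is the method of Duke and Kowalski \cite{DK}. Raising a sum to a power to make it long enough for that method is a device of Kowalski and Michel \cite{KM1}; for Dirichlet characters it goes back to Linnik and Elliott. See also \cite[\S9]{DYZZ} for recent short Euler product approximations in degree one.

(iii) Comparing with independent variables through polynomials of small degree is close to the approach of Granville and Lamzouri \cite{GL}, whose general theorem has a weaker error term than Theorem \ref{thm3}. Section \ref{sec7} is Cram\'er's tilting argument, much as in \cite{La,Xiao}, and derivatives of the cumulant function were used in \cite{GS,LRW}. The proof of Theorem \ref{thm1}(i) is Littlewood's \cite{Li}. That of Theorem \ref{thm2}(i) follows the plan of \cite{LW2}.
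\end{remark}

\section{Some lemmas}

From now on $\LL:=\log Q$ and $\ell:=\log_2Q$. The level has $O(\LL/\ell)$ prime factors, each at least $\Xi\LL\ell$, so
\begin{equation}\label{bad}
\sum_{p\mid N}p^{-1}\ll\ell^{-2}.
\end{equation}
Given a function $\Phi$ of angles $(\theta_p)_{p\nmid N}$, we write $\E\Phi$ for its mean under $\PP$ when $\theta_p=\theta_f(p)$. We write $\E_0\Phi$ for its mean when the $\theta_p$ are independent with law $\mu$.

\subsection{The results we quote}\label{input}

The first is the Petersson formula for newforms \cite[Corollary 2.10]{ILS}. For $(n,N)=1$ it states, with $\tau$ the divisor function, that
$$
\sum_{f\in\HH}\omega_f\lambda_f(n)=\one_{n=1}+O\bigg(\frac{n^{1/4}\tau(N)^2\log(2nN)}{k^{5/6}\varphi(N)}\bigg).
$$
We need only the consequence
\begin{equation}\label{Pet}
\E\lambda_f(n)=\one_{n=1}+O(nQ^{-1/2})\qquad((n,N)=1).
\end{equation}

The second is analytic continuation with polynomial growth. The forms in $\HH$ do not have complex multiplication, so $\sym^mf$ is a self-dual cuspidal representation of ${\rm GL}_{m+1}$ with trivial central character \cite{GJ,KS1,KS2,Ki}. Its conductor is $N^m$ and its archimedean parameters are $O(k)$ \cite[\S3]{CM}. Write $f\sim g$ if $\lambda_f(p^m)=\lambda_g(p^m)$ for all $p\nmid N$, and let
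$$
L_{f,g}(s):=\prod_{p\nmid N}\ \prod_{0\le i,j\le m}\big(1-\e^{\ii(m-2i)\theta_f(p)+\ii(m-2j)\theta_g(p)}p^{-s}\big)^{-1}
$$
be the partial Rankin-Selberg $L$-function. Then $L(s,\sym^mf)$ is entire, and so is $L_{f,g}(s)$ if $f\not\sim g$. By the convexity bound (see \cite[\S\S5.2, 5.12]{IK}, and \cite{BH} for the conductor of a pair), there is an absolute constant $b>0$ such that
\begin{equation}\label{conv}
L(s,\sym^mf),\ L_{f,g}(s)\ \ll\ \big(Q(1+|s|)\big)^b\qquad(\re s\ge\tfrac12,\ f\not\sim g).
\end{equation}
Here the omission of the factors at $p\mid N$ costs only $N^{O(1)}$.

We use \eqref{conv} through the usual smoothing formula. Let $0<\alpha<1$ and $\re s>0$. Suppose that $Z(z)=\sum c(n)n^{-z}$ converges absolutely for $\re z>1$, and is holomorphic of polynomial growth for $\re z\ge\re s-\alpha$. Moving the line of integration from $\re w=1$ to $\re w=-\alpha$ gives, for $X>0$,
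\begin{equation}\label{Mellin}
Z(s)-\sum_{n\ge1}\frac{c(n)}{n^s}\e^{-n/X}=-\frac1{2\pi\ii}\int_{(-\alpha)}Z(s+w)\Gamma(w)X^w\dd w.
\end{equation}

\subsection{Two consequences of the Petersson formula}

\begin{lemma}\label{compare}
Let $\Phi$ be a polynomial of total degree at most $d$ in the variables $\cos\theta_p$ $(p\le x$, $p\nmid N)$. If $x^d\le Q^{1/8}$, then
$$
\E\Phi=\E_0\Phi+O\big(Q^{-1/4}\sup|\Phi|\big).
$$
\end{lemma}

\begin{proof}
The $U_\nu$ are orthonormal for $\mu$, and $U_\nu$ has degree $\nu$ in $\cos\theta$. So $\Phi$ is a linear combination of the products $\prod_pU_{\nu_p}(\theta_p)$ with $\sum\nu_p\le d$. Each coefficient is at most $\sup|\Phi|$ in modulus, and the constant one is $\E_0\Phi$. At $f$ such a product equals $\lambda_f(n)$, where $n=\prod p^{\nu_p}\le Q^{1/8}$. Now sum \eqref{Pet} over these $n$.
\end{proof}

\begin{lemma}\label{diag}
For every $g\in\HH$ we have $\PP\{f:f\sim g\}\ll Q^{-1/200}$.
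\end{lemma}

\begin{proof}
Let $J\gg Q^{1/200}$ be the number of primes $p\le Q^{1/128}$ not dividing $N$. Summing over these primes, put
$$
\Phi:=\bigg\{\frac1J\sum_p\bigg(1-\frac{(U_m(\theta_p)-\lambda_g(p^m))^2}{1+\lambda_g(p^m)^2}\bigg)\bigg\}^2.
$$
Under $\E_0$ the summands are independent, bounded and of mean zero, so $\E_0\Phi\ll1/J$. Since $\Phi$ is bounded and has degree at most $16$, Lemma \ref{compare} gives $\E\Phi\ll Q^{-1/200}$. Finally $\Phi\ge0$, and $\Phi=1$ at every $f\sim g$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

Put
$$
\sigma:=1+\LL^{-8},\qquad X:=Q^{4b+4},\qquad j:=2\bigg\lceil\frac{\LL}{10^4\ell}\bigg\rceil,\qquad C_0:=20000(b+1).
$$
Then $Q^{1/5000}\le\LL^j\le\LL^2Q^{1/5000}$ and $y^j\ge X$. Let $a_f$ be the real, completely multiplicative function with $a_f(p)=\lambda_f(p^m)$ if $p>100$ and $p\nmid N$, and $a_f(p)=0$ otherwise. Note that $|a_f(p)|\le5$.

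\subsection{The large primes}

Consider
$$
Z(s):=\sum_{n\ge1}\frac{a_f(n)a_g(n)}{n^s},\qquad
V(f,g):=\sum_{n\ge1}\frac{a_f(n)a_g(n)}{n^\sigma}\big(1-\e^{-n/X}\big).
$$
We always have $V(f,g)\ll\zeta(\sigma)^{25}\ll\LL^{200}$. Since $25p^{-3/4}<\frac45$ for $p>100$, the function $Z(s)$ is $L_{f,g}(s)$ times an Euler product whose factors are holomorphic and $1+O(p^{-3/2})$ in $\re s\ge\frac34$. So for $f\not\sim g$, \eqref{conv} and \eqref{Mellin} with $\alpha=\frac14$ give $V(f,g)\ll Q^bX^{-1/4}=Q^{-1}$. Averaging over $f$ and $g$ independently and using Lemma \ref{diag}, we find
\begin{equation}\label{key}
\sum_{n\ge1}\frac{(\E a_f(n))^2}{n^\sigma}\big(1-\e^{-n/X}\big)\ll Q^{-1}+\LL^{200}Q^{-1/200}\ll Q^{-1/300}.
\end{equation}

Let $S_f:=\sum_{p>y}a_f(p)p^{-\sigma}$. Then $S_f^j=\sum_nc(n)a_f(n)n^{-\sigma}$, where $c(n)\le j!$ counts the ordered $j$-tuples of primes exceeding $y$ with product $n$. We have $c(n)=0$ for $n\le X$, and
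$$
\sum_n\frac{c(n)^2}{n^\sigma}\le j!\Big(\sum_pp^{-\sigma}\Big)^j\le(9j\ell)^j\le\LL^j.
$$
By Cauchy's inequality and \eqref{key},
$$
\E S_f^j=\sum_{n>X}\frac{c(n)\,\E a_f(n)}{n^\sigma}\ll\LL^{j/2}Q^{-1/600}.
$$
As $j$ is even, it follows that
$$
\PP\big(|S_f|>\LL^{-1/2}\big)\ll\LL^jQ^{-1/600}\ll Q^{-1/1000}.
$$

\subsection{Return to $s=1$}

Suppose that $|S_f|\le\LL^{-1/2}$, and let $\Pi_f$ be the product in \eqref{short}. The Euler product at $\sigma$ and \eqref{bad} give
\begin{align*}
\log L(\sigma,\sym^mf)&=\log\Pi_f+S_f+O\Big((\sigma-1)\log y+y^{-1}+\sum_{p\mid N}p^{-1}\Big)\\
&=\log\Pi_f+O(\ell^{-2}).
\end{align*}
The coefficients of $L(s,\sym^mf)$ are dominated by those of $\zeta(s)^5$, and $\e^{-n/X}\ll n^{-3/\LL}$. Hence \eqref{conv} and \eqref{Mellin} with $\alpha=\frac14$ show that, for every $f\in\HH$,
\begin{equation}\label{upper}
L(s,\sym^mf)\ll\zeta(1+1/\LL)^5+Q^{-1}\ll\LL^5\qquad(|s-1|\le2/\LL).
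\end{equation}
By Cauchy's estimate the derivative is $O(\LL^6)$ on $[1,\sigma]$, so
$$
L(1,\sym^mf)=L(\sigma,\sym^mf)+O(\LL^{-2}).
$$
Since $\Pi_f\ge\prod_{p\le y}(1+1/p)^{-5}\gg\ell^{-5}$, this proves \eqref{short}. \qed

\section{Moments of the short Euler product}

\subsection{Notation and statement of the results}

Fix a sign and abbreviate $A_m^\pm$, $B_m^\pm$, $\mathscr A_m^\pm$ to $A$, $B$, $\mathscr A$. Put
$$
W:=\pm U_m/A,\qquad \xi_p(\theta):=\pm A^{-1}\log D(p^{-1},\theta),\qquad M_p:=\max\xi_p.
$$
Then $\max W=1$, $\int W\dd\mu=0$ and $\xi_p=W/p+O(p^{-2})$. Hence $M_p=1/p+O(p^{-2})$, and \eqref{AB} and the prime number theorem give
\begin{equation}\label{Mertens}
\sum_{p\le x}M_p=\log(B\log x)+O\big((\log x)^{-2}\big).
\end{equation}
Define
$$
Y:=\sum_{p\le y,\ p\nmid N}\xi_p(\theta_p)-\log B,\qquad K(r):=\log\E_0\e^{rY}.
$$
Call $f$ \emph{good} if it lies outside the exceptional set of Theorem \ref{thm4}. For good $f$,
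\begin{equation}\label{good}
Y_f^*:=\pm A^{-1}\log L(1,\sym^mf)-\log B=Y+O(\ell^{-2}),
\end{equation}
and \eqref{event} is equivalent to $Y_f^*\ge\log t$.

\begin{proposition}\label{moments}
There is $c_0>0$ such that $\E\e^{rY}=\{1+o(1)\}\e^{K(r)}$ as $Q\to\infty$, uniformly for $0\le r\le R:=c_0\LL/(\ell\log\ell)$.
\end{proposition}

\begin{proposition}\label{cumulant}
Let $t$ exceed a suitable constant, and suppose that $r:=\e^{t-\mathscr A}\le\LL$. Then
$$
K'(r)=\log t+O(t^{-2}),\qquad K(r)=r\log t-r/t+O(r/t^2).
$$
\end{proposition}

\subsection{Proof of Proposition \ref{moments}}

We have $\e^{rY}=G(1)$, where
$$
G(w):=B^{-r}\exp\bigg(\pm\frac rA\sum_{p\le y,\ p\nmid N}\ \sum_{\nu\ge1}\frac{U_m(\nu\theta_p)}{\nu p^\nu}w^\nu\bigg)\qquad(|w|<2).
$$
For $|w|\le\frac32$ and all angles, $H^{-1}\le|G(w)|\le H$, where $H:=\e^{Cr\log\ell}$ and $C$ is absolute. Let $d:=\lfloor\LL/(32\log y)\rfloor\asymp\LL/\ell$, and let $\Phi$ be the value at $w=1$ of the Taylor polynomial of $G$ of degree $d$. Cauchy's estimate gives
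$$
\e^{rY}-\Phi\ll(2/3)^dH,\qquad\Phi\ll H.
$$
Moreover $\Phi$ has total degree at most $4d$ in the $\cos\theta_p$, and $y^{4d}\le Q^{1/8}$. By Lemma \ref{compare} and the bound $\e^{K(r)}\ge H^{-1}$,
$$
\e^{-K(r)}\E\e^{rY}-1\ll\big((2/3)^d+Q^{-1/4}\big)H^2.
$$
As $H\le\e^{Cc_0\LL/\ell}$, this is $o(1)$ when $c_0$ is small. \qed

\subsection{Proof of Proposition \ref{cumulant}}

For a continuous function $\xi$ on $[0,\pi]$ put
$$
\langle\xi\rangle_u:=\frac{{\rm d}}{{\rm d}u}\log\int\e^{u\xi}\dd\mu=\frac{\int\xi\,\e^{u\xi}\dd\mu}{\int\e^{u\xi}\dd\mu}.
$$
If $\xi$ has Lipschitz constant $O(1)$, as $W$ and all the $\xi_p$ do, then for $u\ge1$
\begin{equation}\label{tilt}
\max\xi\ge\langle\xi\rangle_u\ge\frac1u\log\int\e^{u\xi}\dd\mu\ge\max\xi-O\bigg(\frac{\log2u}u\bigg).
\end{equation}
The middle inequality is convexity. For the last, integrate over an interval of length $1/u$ containing a maximum of $\xi$; its measure is $\gg u^{-3}$.

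In particular $h'(u)=\langle W\rangle_u$ increases from $0$ to $1$. So $\psi(u):=h'(u)-\one_{u\ge1}$ has total variation $2$. It is $O(u)$ for $u<1$ and $O(u^{-1}\log2u)$ for $u\ge1$, which shows that \eqref{defA} converges.

Now $K'(r)=\sum_{p\le y,\,p\nmid N}\langle\xi_p\rangle_r-\log B$. For $p\le r^{2/3}$, \eqref{tilt} gives
$\langle\xi_p\rangle_r=M_p+O(r^{-1}\log r)$. For $p>r^{2/3}$ we have $r\xi_p=(r/p)W+O(r/p^2)$, whence
$$
\langle\xi_p\rangle_r=\frac{h'(r/p)}p+O\bigg(\frac1{p^2}+\frac r{p^3}\bigg)
=M_p\one_{p\le r}+\frac{\psi(r/p)}p+O\bigg(\frac1{p^2}+\frac r{p^3}\bigg).
$$
The errors add up to $O(r^{-1/3}\log r)$. In the main terms we may restore the primes $p\mid N$ at a cost $O(\ell^{-2})$, and the primes $p>y$ at a cost $O(r/y)$. Since $r\le\LL$, \eqref{Mertens} yields
$$
K'(r)=\log_2r+\sum_{p>r^{2/3}}\frac{\psi(r/p)}p+O\big((\log r)^{-2}\big).
$$
We have $\sum_{p\le x}1/p=\log_2x+\text{const}+O((\log x)^{-2})$, and $\psi$ has bounded variation. So by partial summation the last sum is
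$$
\int_0^{r^{1/3}}\frac{\psi(u)}{u\log(r/u)}\dd u+O\big((\log r)^{-2}\big)=\frac{\mathscr A}{\log r}+O\big((\log r)^{-2}\big).
$$
Here we used $1/\log(r/u)=1/\log r+O(|\log u|/(\log r)^2)$ for $u\le r^{1/3}$. Substituting $\log r=t-\mathscr A$ gives the formula for $K'$.

The derivative of $r\log t-r/t$ with respect to $r$ is $\log t+t^{-2}$. For bounded $r$ we have $K(r)\ll1$, because $\int\e^{r\xi_p}\dd\mu=1+O(p^{-2})$. The formula for $K$ follows by integration. \qed

\section{Proof of Theorem \ref{thm1}}

\subsection{Proof of Theorem \ref{thm1}(i)}

Fix $\varepsilon>0$ and $\alpha$ with $1/(2+\varepsilon)<\alpha<\frac12$, and put $z:=\LL^{2+\varepsilon}$. Under GRH, $\log L(s,\sym^mf)$ is holomorphic for $\re s>\frac12$. By \eqref{conv} and the Borel-Carath\'eodory theorem it is $O_\alpha(\log(Q(1+|s|)))$ for $\re s\ge1-\alpha$. Its Dirichlet coefficients $c(n)$ are supported on prime powers and bounded by $5$. So \eqref{Mellin} gives
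$$
\log L(1,\sym^mf)=\sum_p\sum_{\nu\ge1}\frac{c(p^\nu)}{p^\nu}\e^{-p^\nu/z}+O_\alpha(\LL z^{-\alpha}),
$$
and the error is $o(1)$. Replacing $\e^{-p^\nu/z}$ by $\one_{p\le z}$ changes the sum by
$$
\ll\sum_{p\le z}\sum_{\nu\ge1}\min(z^{-1},p^{-\nu})+\sum_{p>z}\frac{\e^{-p/z}}p\ll\frac1{\log z}.
$$
Therefore, by \eqref{bad} and \eqref{Mertens},
$$
\pm A^{-1}\log L(1,\sym^mf)\le\sum_{p\le z}M_p+o(1)=\log\big((2+\varepsilon)B\ell\big)+o(1).
$$
Since $\varepsilon$ is arbitrary, both bounds follow. \qed

\subsection{Proof of Theorem \ref{thm1}(ii)}

Theorem \ref{thm3}, proved independently in Section \ref{sec7}, shows that $\mathscr F^\pm(T_Q)>0$. So some $f$ satisfies \eqref{event} with $t=T_Q\sim\log_2Q$. \qed

\section{Removal of the weights and proof of Theorem \ref{thm2}}

\subsection{Removal of the weights}

For $\mathcal S\subset\HH$, the definition of $\omega_f$ gives
$$
\frac{|\mathcal S|}{|\HH|}=\frac{\E\big(\one_{\mathcal S}\,L(1,\sym^2f)\big)}{\E L(1,\sym^2f)}.
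$$
By \eqref{upper}, $0<L(1,\sym^2f)\ll\LL^5$ for all $f$. By Theorem \ref{thm4} with $m=2$, $L(1,\sym^2f)\gg\ell^{-5}$ outside a set of probability $O(Q^{-1/1000})$. Hence
\begin{equation}\label{weights}
\LL^{-6}\big\{\mathscr F^\pm(t)-O(Q^{-1/1000})\big\}\le F^\pm(t)\le\LL^6\mathscr F^\pm(t).
\end{equation}

\subsection{Proof of Theorem \ref{thm2}(i)}

Put $t:=\ell+\phi\le10\ell$ and $z:=\e^{t-1}=\e^{\phi-1}\LL$. For $Q$ large in terms of $\varepsilon$ we have $\LL^{1/2}\le z\le y$. By \eqref{bad}, \eqref{Mertens} and \eqref{good}, every good $f$ satisfies
$$
Y_f^*\le\log(t-1)+S+O(\ell^{-2}),\qquad\text{where}\quad S:=\sum_{z<p\le y,\ p\nmid N}\frac{W(\theta_p)}p.
$$
So a good $f$ with $Y_f^*\ge\log t$ has $S\ge1/(20\ell)$.

For all angles, $S\ll1$. Under $\E_0$ the terms of $S$ are independent, of mean zero and bounded by $5/p$. Put $v:=\sum_{p>z}25p^{-2}\ll1/(z\ell)$. By Hoeffding's inequality \cite{Ho}, the event $|S|\ge u$ has probability at most $2\e^{-u^2/(2v)}$ in this model, and so $\E_0S^{2n}\le2(2nv)^n$. Take $n:=\lfloor\delta\LL/\ell\rfloor$, with $\delta>0$ so small that $y^{8n}\le Q^{1/8}$. Lemma \ref{compare} applies to $S^{2n}$ and gives
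$$
\PP\Big(S\ge\frac1{20\ell}\Big)\ll(20\ell)^{2n}\big\{(2nv)^n+\e^{O(n)}Q^{-1/4}\big\}\ll(C\delta\e^{-\phi})^n+Q^{-1/5},
$$
with $C$ absolute. If also $C\delta\le\e^{-1}\min(1,\varepsilon^2)$, then $C\delta\e^{-\phi}\le\e^{-|\phi|-1}$. By \eqref{weights},
$$
F^\pm(t)\ll\LL^6\big(\e^{-(|\phi|+1)n}+Q^{-1/1000}\big).
$$
Since $1\le|\phi|+1\le10\ell$, this is the required bound. \qed

\subsection{Proof of Theorem \ref{thm2}(ii)}

By Theorem \ref{thm3}, $-\log\mathscr F^\pm(T_Q)\asymp\LL/(\ell^2\log\ell)$. By \eqref{weights}, $-\log F^\pm(T_Q)$ has the same order. This proves the assertion, and also \cite[Corollary 1]{Xiao}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec7}

Let $t_0$ be a large constant, let $t_0-1\le t\le T_Q+1$, and put $r:=\e^{t-\mathscr A}$. If $c_2$ is large, then $2r\le R$. So by Proposition \ref{moments},
\begin{equation}\label{two}
\tfrac12\e^{K(\rho)}\le\E\e^{\rho Y}\le2\e^{K(\rho)}\qquad(0\le\rho\le2r).
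\end{equation}
Markov's inequality and Proposition \ref{cumulant} give
\begin{equation}\label{up}
\PP(Y\ge\log t)\le2\e^{K(r)-r\log t}=\exp\Big(-\frac rt\{1+O(1/t)\}\Big).
\end{equation}

For the lower bound put $\eta:=r/t$ and $\Delta:=Y-\log t$. If $|\rho-r|\le\eta$, then $\log\rho+\mathscr A=t+O(1/t)$. So by Proposition \ref{cumulant} there is a constant $C$ with $|K'(\rho)-\log t|\le C/t^2$ for these $\rho$. By \eqref{two},
$$
\E\e^{rY+\eta|\Delta|}\le2\e^{K(r+\eta)-\eta\log t}+2\e^{K(r-\eta)+\eta\log t}\le4\e^{K(r)+C\eta/t^2}.
$$
Hence the forms with $|\Delta|>(C+1)/t^2$ contribute at most $4\e^{K(r)-\eta/t^2}\le\frac14\e^{K(r)}$ to $\E\e^{rY}$. The other forms therefore contribute at least $\frac14\e^{K(r)}$, and for them $rY=r\log t+O(r/t^2)$. Thus
\begin{equation}\label{low}
\PP\Big(|Y-\log t|\le\frac{C+1}{t^2}\Big)\ge\e^{K(r)-r\log t+O(r/t^2)}=\exp\Big(-\frac rt\{1+O(1/t)\}\Big).
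\end{equation}

Now let $t_0\le t\le T_Q$. Put $t_1:=t-C'/t$ and $t_2:=t+C'/t$, where $C'$ is a large constant and $t_0$ is large in terms of $C'$. Since $t\le\ell$, \eqref{good} shows that for good $f$
$$
|Y-\log t_2|\le(C+1)/t_2^2\quad\Longrightarrow\quad Y_f^*\ge\log t\quad\Longrightarrow\quad Y\ge\log t_1.
$$
Apply \eqref{up} at $t_1$ and \eqref{low} at $t_2$. Changing $t$ by $O(1/t)$ multiplies $\e^{t-\mathscr A}/t$ by $1+O(1/t)$. The forms that are not good have probability $O(Q^{-1/1000})=o(\e^{-R})$, which is negligible against both bounds. This proves the theorem for $t_0\le t\le T_Q$.

For $0<t<t_0$ we have $1\ge\mathscr F^\pm(t)\ge\mathscr F^\pm(t_0)\gg1$, and the formula holds after enlarging the implied constant. \qed

\end{document}
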